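\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Selections of the Inverse Numerical Range Map]{A Short Proof of the Selection Theorem for the Inverse Numerical Range Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A60, 47A12; Secondary 54C65}
\keywords{Numerical range; weak continuity; continuous selections}

\begin{abstract}
Lins and Parihar proved that the map $x \mapsto x^*Ax$, from the unit sphere of $\C^n$ onto the numerical range of a matrix $A$, has a continuous right inverse outside any neighborhood of the points where its inverse fails to be weakly continuous. We give a short proof, in which the numerical range is swept out by chords and every chord is lifted by the same elementary formula. The proof shows that only the failure points themselves need to be removed, which answers a question of Lins and Parihar.
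\end{abstract}
\maketitle

\section{Introduction}

Each matrix $A \in M_n(\C)$ defines a map $f_A(x) = x^*Ax$ on the unit sphere $\C S^n$ of $\C^n$. Its image is the \emph{numerical range} $F(A)$, a compact set that is convex by the Toeplitz--Hausdorff theorem. A \emph{continuous selection} of $f_A^{-1}$ on a set $V \subseteq F(A)$ is a continuous map $g:V \to \C S^n$ with $f_A(g(z)) = z$ for all $z \in V$.

There is a local obstruction to such selections, first studied by Corey, Johnson, Kirk, Lins and Spitkovsky \cite{CJKLS}. The multivalued map $f_A^{-1}$ is \emph{weakly continuous} at $z$ if every sequence $z_k \to z$ in $F(A)$ has a convergent sequence of pre-images $y_k \in f_A^{-1}(z_k)$. Leake, Lins and Spitkovsky \cite{LLS} determined where this fails, and showed that it happens at no more than finitely many points, all on the boundary. See \cite{SW} for a geometric form of their criterion and \cite{LS} for operators on Hilbert space.

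Lins and Parihar \cite[Theorem 1]{LP} proved the second assertion of the following theorem. The first, which contains it, was left open in the closing remark of their paper.

\begin{theorem} \label{thm:main}
Let $A \in M_n(\C)$, and let $W$ be the set of points of $F(A)$ at which $f_A^{-1}$ is not weakly continuous. Then $f_A^{-1}$ has a continuous selection on $F(A) \setminus W$. In particular, it has one on all of $F(A)$ when $W$ is empty, and on $F(A) \setminus G$ for every open set $G \supseteq W$.
\end{theorem}

The proof in \cite{LP} fills $F(A)$ with chords issuing from one boundary point, and lifts them by a computation on the sphere $\C P^1$. It has separate constructions for ranges with and without corners, and it cuts off each point of $W$ using a 3-by-3 compression and the continuity theory of such matrices. We keep from \cite{LP} the use of chords and the method of lifting the boundary, namely projecting a base vector onto eigenspaces and crossing flat portions along quarter circles.

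Two changes shorten the argument. First, if $x$ and $y$ are suitably normalized pre-images of two boundary points, then the chord between those points is lifted by $x\cos\tau + iy\sin\tau$. Adjusting a relative phase is a classical device in proofs of convexity (see, e.g., \cite{Gustafson}), and for boundary points it removes the cross terms altogether. Second, we let both ends of the chord move. A point of $W$ can then be treated as a flat portion of length zero, and nothing has to be cut off. Beyond the convexity of $F(A)$, we use only Rellich's theorem and standard facts about the plane.

\section{Preliminaries}

Put $H(\theta) = \re(e^{-i\theta}A) = \cos\theta \re A + \sin\theta \im A$, so that $e^{-i\theta}A = H(\theta) + iH'(\theta)$. Rellich's theorem \cite[Sections II.6.1--2]{Kato} says that this Hermitian family has an orthonormal basis of eigenvectors which, together with their eigenvalues, are real analytic in $\theta \in \R$. Grouping identical eigenvalue-functions, we write $H = \sum_\nu \lambda_\nu P_\nu$, where the $\lambda_\nu$ are distinct analytic functions and the $P_\nu$ are analytic, mutually orthogonal projections. Differentiating $HP_\nu = \lambda_\nu P_\nu$ and multiplying on the left by $P_\mu$ gives $P_\mu H' P_\nu = \lambda_\nu' P_\mu P_\nu + (\lambda_\nu - \lambda_\mu)P_\mu P_\nu'$. Hence
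\begin{equation} \label{eq:blocks}
P_\mu A P_\nu = z_\nu P_\mu P_\nu \quad \text{at every angle where } \lambda_\mu = \lambda_\nu,
\end{equation}
where $z_\nu = e^{i\theta}(\lambda_\nu + i\lambda_\nu')$ is the \emph{critical curve} of $\lambda_\nu$.

The largest eigenvalue $h(\theta)$ of $H(\theta)$ is the support function of $F(A)$. A point $f_A(y)$ lies on the support line with outer normal $e^{i\theta}$ exactly when $H(\theta)y = h(\theta)y$. Call $\theta$ a \emph{switching angle} if different $\lambda_\nu$ are maximal immediately to its left and to its right. These angles form a discrete set. At any other angle, let $P(\theta)$ and $\gamma(\theta)$ be the values of $P_\nu$ and $z_\nu$ for the $\lambda_\nu$ that is maximal near $\theta$. Outside a discrete set of angles $\ran P(\theta)$ is the whole eigenspace of $h(\theta)$, and then \eqref{eq:blocks} gives
\begin{equation} \label{eq:fiber}
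f_A^{-1}(\gamma(\theta)) = \C S^n \cap \ran P(\theta).
\end{equation}
In particular $P$, $\gamma$ and the set of switching angles are $2\pi$-periodic.

At a switching angle, denote the left and right limits of $P$ and $\gamma$ by $P^-, P^+$ and $\gamma^-, \gamma^+$. Unit vectors $a \in \ran P^-$ and $b \in \ran P^+$ are orthogonal eigenvectors for the same eigenvalue $h(\theta)$, and by \eqref{eq:blocks},
\begin{equation} \label{eq:flat}
f_A(a\cos\sigma + b\sin\sigma) = \gamma^-\cos^2\sigma + \gamma^+\sin^2\sigma .
\end{equation}

A compact convex set in the plane with support function $h$ meets its support line at angle $\theta$ in the segment with endpoints $e^{i\theta}(h(\theta) + ih'_\pm(\theta))$, where $h'_\pm$ are the one-sided derivatives \cite[Theorem 1.7.2]{Schneider}. As $\theta$ increases by $2\pi$, these contact sets go once counterclockwise around the boundary. Thus $\partial F(A)$ is traced by the analytic arcs of $\gamma$, joined by the segments $[\gamma^-,\gamma^+]$. An arc or a segment may reduce to a point. Let $W_0$ be the finite set of points that occur as $\gamma^- = \gamma^+$ at a switching angle.

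The next lemma, and the idea of its proof, come from \cite[Theorem 2.1]{LLS}.

\begin{lemma} \label{lem:failure}
$W_0 \subseteq W$.
\end{lemma}

\begin{proof}
Suppose that $\gamma^- = \gamma^+ = w$ at the switching angle $\theta$. Choose angles $t_k$ that satisfy \eqref{eq:fiber} and tend to $\theta$ from alternate sides. Then $\gamma(t_k) \to w$. The limit of a convergent sequence of pre-images would be a unit vector in both $\ran P^-$ and $\ran P^+$, but these subspaces are orthogonal.
\end{proof}

\section{Lifting the Boundary}

We say that $x,y \in \C S^n$ are \emph{in phase} if $x^*y$, $x^*(\re A)y$ and $x^*(\im A)y$ are all real. For eigenvectors, the first condition usually implies the other two.

\begin{lemma} \label{lem:phase}
Let $x$ and $y$ be unit eigenvectors of $H(\alpha)$ and $H(\theta)$ respectively, where $\theta - \alpha \notin \pi\mathbb{Z}$. If $x^*y$ is real, then $x$ and $y$ are in phase.
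\end{lemma}

\begin{proof}
Both $x^*H(\alpha)y$ and $x^*H(\theta)y$ are real multiples of $x^*y$, and both $\re A$ and $\im A$ are real linear combinations of $H(\alpha)$ and $H(\theta)$.
\end{proof}

We now send two points around $\partial F(A)$ in opposite directions until they meet, keeping their pre-images in phase. One point does almost all of the traveling, and the other takes a small step at each switching angle. Monotone motion is allowed to pause, and segments and points count as polygons.

\begin{lemma} \label{lem:paths}
Suppose that $F(A)$ is not a polygon. There are continuous paths $x,y:[0,1] \to \C S^n$ with the following properties, where $p = f_A \circ x$ and $q = f_A \circ y$.
\begin{enumerate}
\item[(a)] $x(s)$ and $y(s)$ are in phase for all $s$, and $y(s) = \pm x(s)$ for $s = 0,1$.
\item[(b)] $p$ runs monotonically clockwise through an arc $\Gamma \subset \partial F(A)$, possibly a single point, that meets no flat portion of the boundary. The point $p(s)$ determines $x(s)$.
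\item[(c)] For $0<s<1$, $q(s)$ runs monotonically counterclockwise through $\partial F(A) \setminus \Gamma$.
\item[(d)] If $0<s<s'<1$ and $q(s) = q(s')$, then $q(s) \in W_0$ and $p(s) \ne p(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F(A)$ is not a polygon, $\gamma$ is nonconstant on some open interval $J$, of length less than $\pi$, that contains no switching angle. Being monotone and analytic, $\gamma$ is injective on $J$. So $\gamma(J)$ is an open arc of extreme points, and it meets no flat portion. Let $v(\alpha) \in \ran P(\alpha)$ be an analytic unit vector on $J$. The switching angles $\theta$ give finitely many analytic functions $\alpha \mapsto P^\pm(\theta)v(\alpha)$. Shrink $J$ so that each of them is either identically zero or nowhere zero.

Let $\theta_1 < \dots < \theta_{m-1}$ be the switching angles between $J$ and $J+2\pi$, with $m=1$ if there are none. Pick $\alpha_1 > \dots > \alpha_m$ in $J$, and put $\theta_0 = \alpha_1$ and $\theta_m = \alpha_m + 2\pi$.

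Given an orthogonal projection $Q$ and a vector $x$, call a unit vector $y \in \ran Q$ \emph{adapted to} $(Q,x)$ if $Qx \in \R y$. In that case $x^*y = (Qx)^*y$ is real. The adapted vectors are $\pm Qx/\|Qx\|$ if $Qx \neq 0$, and all unit vectors of $\ran Q$ otherwise. The paths consist of two kinds of stages.

\smallskip
\emph{Arc $j$, for $1 \le j \le m$.} Hold $\alpha = \alpha_j$ and $x = v(\alpha_j)$ fixed while $\theta$ increases from $\theta_{j-1}$ to $\theta_j$, using the one-sided limits of $P$ at the ends. Let $y = y_j(\theta)$ be continuous and adapted to $(P(\theta),x)$. Such a choice exists. If $P(\theta)x \equiv 0$, take one of Rellich's eigenvectors. Otherwise divide out the zeros to write $P(\theta)x = r(\theta)w(\theta)$, with $r$ a real polynomial and $w$ analytic and nowhere zero, and take $y_j = w/\|w\|$. In this stage $q = \gamma(\theta)$. If $\gamma$ is constant here, then so is $P$ by \eqref{eq:fiber}, and we take $y_j$ constant.

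\smallskip
\emph{Switch $j$, for $1 \le j < m$.} Hold $\theta = \theta_j$ fixed while $\alpha$ decreases from $\alpha_j$ to $\alpha_{j+1}$, and let $x = v(\alpha)$. Choose a continuous $a(\alpha)$ adapted to $(P^-,v(\alpha))$ with $a(\alpha_j) = y_j(\theta_j)$. By the choice of $J$, either a constant or one of $\pm P^-v/\|P^-v\|$ will do. In the same way, choose a continuous $b(\alpha)$ adapted to $(P^+,v(\alpha))$ with $b(\alpha_{j+1}) = y_{j+1}(\theta_j)$. Put
\[
y = a(\alpha)\cos\sigma + b(\alpha)\sin\sigma,
\]
where $\sigma$ increases linearly from $0$ to $\pi/2$ during the stage. By \eqref{eq:flat}, $q$ runs from $\gamma^-$ to $\gamma^+$.

\smallskip
Taken in the order arc $1$, switch $1$, arc $2$, \dots, arc $m$, the stages define $x$ and $y$ as continuous functions of $s = \theta-\alpha \in [0,2\pi]$. Throughout, $x$ is an eigenvector of $H(\alpha)$, $y$ is an eigenvector of $H(\theta)$, and $x^*y$ is real. By Lemma \ref{lem:phase} they are in phase for $s \neq 0,\pi,2\pi$, and so for all $s$ by continuity. At both ends $P(\theta)x = x$, whence $y = \pm x$. This gives (a).

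Now delete the arc stages in which $\gamma$ is constant, since nothing moves during them, and rescale the parameter interval to $[0,1]$. Properties (b) and (c) hold with $\Gamma = \gamma([\alpha_m,\alpha_1])$, because $q$ follows the arcs and segments of the boundary in order and does not pause in the first or last stage. By analyticity and \eqref{eq:flat}, $q$ pauses only during switches with $\gamma^- = \gamma^+$. There $q \in W_0$, while $p = \gamma(\alpha)$ moves strictly. This gives (d).
\end{proof}

\section{Building the Selection}

\begin{lemma} \label{lem:chord}
Let $x,y \in \C S^n$ be in phase, let $\tau \in \R$, and put
\begin{equation} \label{eq:chord}
u = e^{-i\tau x^*y}\,(x\cos\tau + iy\sin\tau).
\end{equation}
Then $u \in \C S^n$ and $f_A(u) = f_A(x)\cos^2\tau + f_A(y)\sin^2\tau$. If $y = \pm x$, then $u = x$.
\end{lemma}

\begin{proof}
The exponential factor is unimodular. For $M = I$, $\re A$ and $\im A$, the cross term $i\cos\tau\sin\tau\,(x^*My - y^*Mx)$ of $u^*Mu$ vanishes because $x^*My$ is real. If $y = \pm x$, then $u = e^{\mp i\tau}e^{\pm i\tau}x$.
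\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:failure}, it is enough to find a continuous selection on $F(A) \setminus W_0$. Suppose first that $F(A)$ is not a polygon. Substituting the paths of Lemma \ref{lem:paths} into \eqref{eq:chord} gives a continuous map $u:[0,1] \times [0,\pi/2] \to \C S^n$ with
\[
f_A(u(s,\tau)) = p(s)\cos^2\tau + q(s)\sin^2\tau .
\]
Let $U$ be the image of $u$. The map $f_A \circ u$ takes the boundary of the rectangle once around $\partial F(A)$, with winding number $\pm 1$ about each interior point. Therefore $f_A(U) = F(A)$.

For $0<s<1$, the points $p(s)$ and $q(s)$ are distinct and $p(s)$ lies on no flat portion, so the open chord between them lies in the interior of $F(A)$. These open chords are disjoint. Indeed, if $s<s'<1$, then $p(s')$ and $q(s')$ lie on the counterclockwise arc from $q(s)$ to $p(s)$, and by (b)--(d) at least one of them is not an endpoint of that arc. So the later open chord lies strictly to one side of the earlier one.

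It follows that each $z \in F(A) \setminus W_0$ has only one pre-image $u(s,\tau)$ in $U$:
\begin{itemize}
\item If $z$ is an interior point, it lies on just one chord, which determines $s$ and $\tau$.
\item If $z \in \Gamma$, then $\tau = 0$ or $s \in \{0,1\}$. Either way $u(s,\tau) = x(s)$, which is determined by $z = p(s)$.
\item If $z \in \partial F(A) \setminus \Gamma$, then $\tau = \pi/2$ and $z = q(s)$, which determines $s$ by (d).
\end{itemize}
Call this pre-image $g(z)$. If $z_k \to z$ in $F(A) \setminus W_0$, then every limit point of $g(z_k)$ is a pre-image of $z$ in the compact set $U$, and so equals $g(z)$. Thus $g$ is a continuous selection.

Finally, let $F(A)$ be a polygon with vertices $\zeta_1,\dots,\zeta_r$, and pick $e_j \in f_A^{-1}(\zeta_j)$. A vertex lies on two nonparallel support lines, so $e_j$ is an eigenvector of both $\re A$ and $\im A$. Hence $Ae_j = \zeta_je_j$, and the $e_j$ are orthonormal. A triangulation of the polygon gives continuous functions $c_j \ge 0$ on $F(A)$ with $\sum_j c_j(z) = 1$ and $\sum_j c_j(z)\zeta_j = z$. Then $g(z) = \sum_j \sqrt{c_j(z)}\,e_j$ is a continuous selection on $F(A)$.
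\end{proof}

\begin{remark}
Since $W_0$ is finite, $g$ is defined on a relative neighborhood of each $z \in F(A) \setminus W_0$, so $f_A^{-1}$ is weakly continuous there. Hence $W = W_0$, which recovers the weak continuity criterion of \cite[Theorem 2.1]{LLS} in its corrected form. For the same reason, no point of $W$ can be added to the domain in Theorem \ref{thm:main}.
\end{remark}

\end{document}
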